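\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{df}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{rmq}{Remark}
\numberwithin{equation}{section}

\newcommand{\vr}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bU}{\bm{U}}
\newcommand{\bA}{\bm{A}}
\newcommand{\bM}{\bm{M}}
\newcommand{\mm}{\bm{m}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}

\title{A short existence proof for the compressible Navier--Stokes
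equations with entropy transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We give a short proof of the existence theorems of Maltese, Mich\'alek, Mucha,
Novotn\'y, Pokorn\'y and Zatorska for viscous compressible flow with transported
entropy. It covers their three weak formulations, with the same ranges of the
adiabatic exponent. The approximate problem consists of three transport
equations and a convex minimization over velocities with bounded divergence.
One compactness argument then produces a solution that serves for all three
formulations.

\section{Introduction}

This paper concerns a viscous gas whose entropy is carried by the flow and does
not diffuse. Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, $T>0$ and
$Q=(0,T)\times\Omega$. The density $\vr$, the entropy $s$ and the velocity $\bu$
obey
\begin{subequations}\label{sys}
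\begin{gather}
\partial_t\vr+\dv(\vr\bu)=0,\label{cont}\\
\partial_t(\vr s)+\dv(\vr s\bu)=0,\label{ent}\\
\partial_t(\vr\bu)+\dv(\vr\bu\otimes\bu)+\nabla p=\dv\mathbb S(\nabla\bu)
\label{mom}
\end{gather}
\end{subequations}
in $Q$, with $\bu=\bm 0$ on $\partial\Omega$ and with $\vr,\vr s,\vr\bu$ given at
$t=0$. The constitutive laws are
\[
p=\vr^\gamma\cT(s),\qquad
\mathbb S(\nabla\bu)=\mu(\nabla\bu+\nabla\bu^T)+\lambda\dv\bu\,\mathbb I,
\qquad \mu>0,\quad 3\lambda+2\mu>0,
\]
where $\cT$ is smooth, positive and strictly monotone on $(0,\infty)$.

Put $\zeta=\cT(s)^{-1/\gamma}$ and $Z=\vr/\zeta$, so that $p=Z^\gamma$. For smooth
solutions without vacuum, \eqref{ent} can be exchanged for either of
\begin{gather}
\partial_tZ+\dv(Z\bu)=0,\label{Zeq}\\
\partial_t\zeta+\bu\cdot\nabla\zeta=0.\label{zetaeq}
\end{gather}
For weak solutions these are three different problems. Maltese, Mich\'alek,
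Mucha, Novotn\'y, Pokorn\'y and Zatorska \cite{M6} solved the first for
$\gamma\ge\frac95$ and the other two for $\gamma>\frac32$.

Their proof follows the barotropic theory of Lions \cite{Li} and Feireisl,
Novotn\'y and Petzeltov\'a \cite{Fe,FNP}. It has three nested approximations: a
Galerkin scheme, artificial diffusion and artificial pressure. Two of the limits
need their own pressure estimate, effective viscous flux identity and proof of
strong convergence. The entropy is recovered afterwards by a regularized
division of $Z$ by $\vr$. The same kind of scheme is used for mixtures in
\cite{NP}. Constructions without artificial diffusion are known for the
barotropic system with $\gamma\ge\frac95$ \cite{CMZ} and for models without the
convective term \cite{BMZ,CMP}. The recent preprints \cite{HPZ,LZ} treat smaller
$\gamma$ in the barotropic case; we do not pursue that direction.

We reprove the three theorems of \cite{M6}. Two changes shorten the argument.

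The first is the approximation. We let the momentum be carried by a second
velocity $\bU$, tied to $\bu$ by strong friction. Then $\bu$ solves a stationary
problem at each time, and we impose $|\dv\bu|\le n$ in it as a convex constraint.
What remains is a system of transport equations with a Lipschitz right-hand
side, which Gronwall's lemma solves. The energy identity shows that the
constraint perturbs the momentum equation by $O(1/n)$. No Galerkin basis,
parabolic theory, artificial pressure or fixed point theorem is needed. Also,
$\zeta$ is transported exactly from the start, so we never divide by $\vr$.
Bounded divergence was used before by Feireisl, Liao and M\'alek \cite{FLM}, as a
constitutive property of a non-Newtonian fluid. Reducing a problem with inertia
to a quasi-static one is also the idea of the time-delayed scheme of
Bene\v sov\'a, Kampschulte and Schwarzacher \cite{BKS}.

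The second change concerns strong convergence. We compare the weak limit of
$Z_n$ with the square of the weak limit of $\sqrt{Z_n}$. A comparison of this
kind is due to Lions \cite[Chapter 5]{Li}, for square integrable densities. We
observe that it needs only integrability of the variance of the Young measure.
This variance bound is a form of Feireisl's oscillation estimate \cite{Fe}. It
appears in the language of Young measures in Yu \cite{Yu} and in Liu and Zhang
\cite{LZ}, who use it to renormalize the limit equation as an intermediate step.
Here that step and the subsequent $Z\log Z$ argument both disappear.

The pressure estimate and the effective viscous flux are classical
\cite{Li,FNP}. Applying the flux identity to an arbitrary bounded transported
quantity comes from \cite{PS,Mi}. We prove each of the two once, in full.

Section \ref{s:res} states the results and Section \ref{s:aux} collects the
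general tools. The approximate problem is introduced in Section \ref{s:app} and
solved in Section \ref{s:ex}. We pass to the limit in Section \ref{s:lim} and read
off the three theorems in Section \ref{s:end}.

\section{Weak solutions, existence results}\label{s:res}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $L^pX$ for $L^p(0,T;X(\Omega))$,
and $C_wL^q$ for the weakly continuous functions $[0,T]\to L^q(\Omega)$ (weakly-$*$
if $q=\infty$). Products such as $\vr\bu$ are identified with their weakly
continuous representatives. Put $\nu=2\mu+\lambda>0$. On $W^{1,2}_0(\Omega,\R^3)$
the form
\begin{equation}\label{form}
a(\bu,\bv)=\int_\Omega\mathbb S(\nabla\bu):\nabla\bv
=\int_\Omega\big(\mu\curl\bu\cdot\curl\bv+\nu\dv\bu\dv\bv\big)
\end{equation}
is coercive, and $a(\bu,\bu)=\mu\|\nabla\bu\|_2^2+(\mu+\lambda)\|\dv\bu\|_2^2$.

Let $\bu\in L^2W^{1,2}_0$, $f\in L^1(Q)$ and $b\in C_wL^r$ with $r>\frac65$. The
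equation $\partial_tb+\dv(b\bu)=f$ always means that
\begin{equation}\label{weak}
\Big[\int_\Omega b\varphi\Big]_0^t
=\int_0^t\!\!\int_\Omega\big(b\,\partial_t\varphi+b\bu\cdot\nabla\varphi+f\varphi\big)
\qquad\text{for all }t\in[0,T],\ \varphi\in C^1(\overline Q).
\end{equation}
Equivalently, the extensions by zero solve the equation in $\R^3$. If $r\ge2$, we
write $\D_{\bu}b=g$ for the transport equation $\partial_tb+\bu\cdot\nabla b=g$,
which means \eqref{weak} with $f=g+b\dv\bu$. Constants satisfy $\D_{\bu}c=0$.

Throughout, $0<c_\star\le c^\star<\infty$ are fixed and
\begin{equation}\label{data}
0\le\vr_0\in L^\gamma(\Omega),\qquad \vr_0|\bu_0|^2\in L^1(\Omega).
\end{equation}
The three formulations have the following part in common.

\begin{df}\label{flow}
A pair $\vr\ge0$, $\bu\in L^2W^{1,2}_0$ is a \emph{finite energy flow} with pressure
$p\in L^\infty L^1$ and initial pressure $p_0$ if:
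\begin{itemize}
\item[(i)] $\vr\in C_wL^\gamma$ solves \eqref{cont} and $\vr(0)=\vr_0$;
\item[(ii)] $\vr\bu\in C_wL^{2\gamma/(\gamma+1)}$, $(\vr\bu)(0)=\vr_0\bu_0$, and for all
$t\in[0,T]$ and $\bpsi\in C^1_c([0,T]\times\Omega,\R^3)$,
\[
\Big[\int_\Omega\vr\bu\cdot\bpsi\Big]_0^t=\int_0^t\!\!\int_\Omega
\big(\vr\bu\cdot\partial_t\bpsi+\vr\bu\otimes\bu:\nabla\bpsi+p\dv\bpsi
-\mathbb S(\nabla\bu):\nabla\bpsi\big);
\]
\item[(iii)] for a.a.\ $t\in(0,T)$,
\[
\int_\Omega\Big(\frac12\vr|\bu|^2+\frac p{\gamma-1}\Big)(t)+\int_0^ta(\bu,\bu)
\le E_0:=\int_\Omega\Big(\frac12\vr_0|\bu_0|^2+\frac{p_0}{\gamma-1}\Big).
\]
\end{itemize}
We call $\vr$ \emph{renormalized} if $\D_{\bu}b(\vr)=-\vr b'(\vr)\dv\bu$ for every
$b\in C^1(\R)$ whose derivative vanishes for large arguments. The same term is
used for $Z$.
\end{df}

\subsection{The system with equation (\ref{ent})}

\begin{thm}\label{thm1}
Let $\gamma\ge\frac95$ and assume \eqref{data}. Let $0<s_0\in L^\infty(\Omega)$ satisfy
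$c_\star\le\cT(s_0)^{1/\gamma}\le c^\star$ on $\{\vr_0>0\}$. Then there are
$s\in L^\infty(Q)$ and a finite energy flow $(\vr,\bu)$ with $p=\vr^\gamma\cT(s)$ and
$p_0=\vr_0^\gamma\cT(s_0)$, such that $\vr s\in C_wL^\gamma$ solves \eqref{ent} with
initial value $\vr_0s_0$.
\end{thm}

\subsection{The system with equation (\ref{Zeq})}

\begin{thm}\label{thm2}
Let $\gamma>\frac32$, assume \eqref{data}, and let $c_\star\vr_0\le Z_0\le c^\star\vr_0$.
Then there are $Z\in C_wL^\gamma$ and a finite energy flow $(\vr,\bu)$ with
$p=Z^\gamma$ and $p_0=Z_0^\gamma$, such that $Z$ solves \eqref{Zeq} with $Z(0)=Z_0$.
Moreover, $Z$ is renormalized and $c_\star\vr\le Z\le c^\star\vr$.
\end{thm}

\subsection{The system with equation (\ref{zetaeq})}

\begin{thm}\label{thm3}
Let $\gamma>\frac32$, assume \eqref{data}, and let $\zeta_0$ be measurable with values
in $J=[1/c^\star,1/c_\star]$. Then there are $\zeta\in C_wL^\infty$ with values in $J$
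and a finite energy flow $(\vr,\bu)$ with $p=(\vr/\zeta)^\gamma$ and
$p_0=(\vr_0/\zeta_0)^\gamma$, such that $\D_{\bu}\zeta=0$ and $\zeta(0)=\zeta_0$.
Moreover, $\vr$ is renormalized and $\D_{\bu}H(\zeta)=0$ for every $H\in C(J)$.
\end{thm}

\begin{rmq}\rm
These are Theorems 1--3 of \cite{M6}, where $\partial\Omega$ is smooth. We have
written out two conditions that are implicit there. One is that the initial
kinetic energy is finite, as the energy estimates of \cite{M6} require. The other
is the two-sided bound on $\cT(s_0)$ in Theorem \ref{thm1}, which \cite{M6} uses to
derive that theorem from Theorem \ref{thm2}. This bound is automatic if
$\cT(s)=e^s$ or if $s_0$ is bounded away from zero.
\end{rmq}

\section{Auxiliary results}\label{s:aux}

Nothing in this section involves the momentum equation. The first two lemmas
are due to DiPerna and Lions \cite{DL}.

\begin{lm}\label{lin}
Let $\bv\in L^\infty W^{1,2}_0$ with $|\dv\bv|\le n$. Let $2\le q\le\infty$,
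$y_0\in L^q(\Omega)$ and $g\in L^1L^q$. Then $\D_{\bv}y=g$, $y(0)=y_0$ has a solution
$y\in C_wL^q$ with
\[
\|y(t)\|_q\le e^{nt/q}\Big(\|y_0\|_q+\int_0^t\|g\|_q\Big).
\]
\end{lm}

\begin{proof}
Extend $\bv,y_0,g$ by zero and mollify them in $x$. This preserves the bound on the
divergence. Characteristics give solutions that obey the estimate. The mollified
velocities converge strongly in $L^2(0,T;W^{1,2}(\R^3))$, so a weak limit solves the
equation in $\R^3$. Outside $\overline\Omega$ it is constant in time, hence zero.
\end{proof}

\begin{lm}[chain rule]\label{chain}
Let $\bv\in L^2W^{1,2}_0$, and let $Y\in C_wL^2$ and $G\in L^1(Q)$ be $\R^N$-valued with
$\D_{\bv}Y=G$. Then
\[
\D_{\bv}B(Y)=\nabla B(Y)\cdot G
\]
for every $B\in C^1(\R^N)$ with bounded gradient. If $Y,G\in L^\infty L^6$, it is
enough that $|B(y)|+|\nabla B(y)|\le C(1+|y|^2)$.
\end{lm}

\begin{proof}
We may assume $B(0)=0$. Extend by zero and let the index $\epsilon$ denote
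mollification in $x$. The commutator lemma \cite[Lemma II.1]{DL} states that, for
$Y\in L^2L^2$ and $\bv\in L^2W^{1,2}$, the difference
$\bv\cdot\nabla Y_\epsilon-(\dv(Y\otimes\bv)-Y\dv\bv)_\epsilon$ tends to zero in $L^1$.
Hence $\partial_tY_\epsilon+\bv\cdot\nabla Y_\epsilon\to G$ in $L^1$. Apply the classical
chain rule to $Y_\epsilon$ and pass to the limit in \eqref{weak}, using that
$Y_\epsilon(t)\to Y(t)$ in $L^2$ for every $t$. For the last claim, apply the first to
$y\mapsto B\big(y(1+|y|^2/k)^{-1/2}\big)$ and let $k\to\infty$ by dominated convergence.
\end{proof}

If a component of $Y$ stays in a compact interval, we tacitly cut $B$ off in that
variable outside a neighbourhood of the interval.

\begin{lm}\label{prod}
Let $\frac65<r<\infty$, let $b_n$ be bounded in $L^\infty L^r$, and let $\bv_n\wto\bv$ in
$L^2W^{1,2}_0$.
\begin{itemize}
\item[(i)] If $b_n(t)\wto b(t)$ in $L^r(\Omega)$ for a.a.\ $t$, then $b_n\bv_n\wto b\bv$ in
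$L^1(Q)$.
\item[(ii)] If $\partial_tb_n+\dv(b_n\bv_n)=f_n$ and $f_n\wto f$ in $L^1(Q)$, then along a
subsequence $b_n(t)\wto b(t)$ for every $t$, where $b\in C_wL^r$ solves
$\partial_tb+\dv(b\bv)=f$.
\end{itemize}
\end{lm}

\begin{proof}
(i) The embedding $L^r\subset W^{-1,2}$ is compact, so $b_n\to b$ in $L^2W^{-1,2}$ by
dominated convergence. Thus $b_n\bv_n\to b\bv$ in distributions. The products are
bounded in $L^2L^{6r/(6+r)}$, and $6r/(6+r)>1$.

(ii) By \eqref{weak}, the functions $t\mapsto\int_\Omega b_n\varphi$ are equicontinuous
for each $\varphi\in C^1(\overline\Omega)$. Use the Arzel\`a--Ascoli theorem and then (i).
\end{proof}

We quote three more standard results. The first concerns the Bogovskii
operator; see \cite{GHH} or \cite[Section 10.5]{FN}.

\begin{lm}\label{bog}
There is a linear operator $\cB$, bounded from $L^q(\Omega)$ to $W^{1,q}_0(\Omega,\R^3)$
for all $1<q<\infty$, with $\dv\cB f=f-|\Omega|^{-1}\int_\Omega f$. It extends to a
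bounded operator from $[W^{1,q'}(\Omega)]^*$ to $L^q(\Omega,\R^3)$.
\end{lm}

The second is the Calder\'on--Zygmund theorem \cite{St}. Let $\Delta^{-1}$ be the
Newtonian potential, applied to extensions by zero, and let $1<q<\infty$. Then
$\nabla\Delta^{-1}$ is bounded from $L^q(\Omega)$ to $W^{1,q}(\Omega)$, and
$\cR=\nabla\Delta^{-1}\dv$ is symmetric and bounded on $L^q(\R^3,\R^3)$.

The third is the fundamental theorem on Young measures \cite{Ba}.

\begin{lm}\label{young}
Let $V_n$ be bounded in $L^1(Q,\R^N)$. There are a subsequence and a measurable
family of probability measures $\pi_{t,x}$ with the following properties, where
$\av{\Psi}=\int\Psi\,d\pi_{t,x}$ and $\Psi$ is continuous. If $\Psi(V_n)$ is
equi-integrable, then $\Psi(V_n)\wto\av\Psi$ in $L^1(Q)$. If $\Psi\ge0$, then
$\int_Q\av\Psi\le\liminf\int_Q\Psi(V_n)$. A component of $V_n$ whose marginals are
Dirac masses a.e.\ converges in measure.
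\end{lm}

\section{Approximation}\label{s:app}

From now on $\gamma>\frac32$, the data are those of Theorem \ref{thm3}, and
$Z_0=\vr_0/\zeta_0$, $p_0=Z_0^\gamma$. For $n\in\mathbb N$ put
\[
\kappa=n^2e^{nT},\qquad K=\{\bv\in W^{1,2}_0(\Omega,\R^3):|\dv\bv|\le n\text{ a.e.}\}.
\]
We seek $Z>0$, $\zeta$, $\bU$ and $\bu$ such that, with $\vr=\zeta Z$,
\begin{subequations}\label{app}
\begin{gather}
\D_{\bu}\log Z=-\dv\bu,\qquad \D_{\bu}\zeta=0,\qquad \D_{\bu}\bU=\kappa(\bu-\bU),
\label{app1}\\
\bu\in K,\qquad R(\bv-\bu)\ge0\quad\text{for all }\bv\in K,\text{ at a.a.\ times},
\label{app2}
\end{gather}
\end{subequations}
where
\begin{equation}\label{res}
R(\bv)=a(\bu,\bv)-\int_\Omega Z^\gamma\dv\bv+\kappa\int_\Omega\vr(\bu-\bU)\cdot\bv .
\end{equation}
Without the constraint we would have $R=0$, which together with \eqref{app1} is
\eqref{mom} with momentum $\vr\bU$. The initial values are $\zeta_0$ and
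\[
Z_{0,n}=\min\{\max\{Z_0,1/n\},n\},\qquad
\bU_{0,n}=\bu_0\,1_{\{Z_0\ge1/n,\ |\bu_0|\le n\}}.
\]
By dominated convergence, $Z_{0,n}\to Z_0$ in $L^\gamma$,
$\zeta_0Z_{0,n}\bU_{0,n}\to\vr_0\bu_0$ in $L^1$, and
\[
E_{0,n}:=\int_\Omega\Big(\frac12\zeta_0Z_{0,n}|\bU_{0,n}|^2
+\frac{Z_{0,n}^\gamma}{\gamma-1}\Big)\to E_0 .
\]

\begin{prop}\label{exist}
Problem \eqref{app} has a solution with $|\log Z|\le\log n+nT$, $\zeta\in J$,
$\bU\in C_wL^6$ and $\bu\in L^\infty W^{1,2}_0$.
\end{prop}

\begin{prop}\label{props}
This solution has the following properties, where $\mm=\vr\bU$.
\begin{itemize}
\item[(i)] The density $\vr$ solves \eqref{cont}, and for every $g\in C^1((0,\infty))$,
\begin{equation}\label{ren}
\partial_tg(Z)+\dv(g(Z)\bu)=\big(g(Z)-Zg'(Z)\big)\dv\bu .
\end{equation}
\item[(ii)] For every $t\in[0,T]$,
\begin{equation}\label{energy}
\int_\Omega\Big(\frac{|\mm|^2}{2\vr}+\frac{Z^\gamma}{\gamma-1}\Big)(t)
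+\int_0^t\Big(a(\bu,\bu)+\kappa\int_\Omega\vr|\bu-\bU|^2\Big)\le E_{0,n}.
\end{equation}
\item[(iii)] If $\bpsi\in W^{1,2}(Q,\R^3)\cap L^2W^{1,2}_0$ and $\dv\bpsi\in L^\infty(Q)$,
then for every $t\in[0,T]$,
\begin{multline}\label{appmom}
\bigg|\Big[\int_\Omega\mm\cdot\bpsi\Big]_0^t
-\int_0^t\!\!\int_\Omega\Big(\mm\cdot\big(\partial_t\bpsi+(\bu\cdot\nabla)\bpsi\big)
+Z^\gamma\dv\bpsi\Big)+\int_0^ta(\bu,\bpsi)\bigg|\\
\le\frac{E_{0,n}}n\|\dv\bpsi\|_{L^\infty(Q)}.
\end{multline}
\end{itemize}
\end{prop}

\section{Existence for the approximate problem}\label{s:ex}

In this section $n$ is fixed and constants may depend on it.

\begin{proof}[Proof of Proposition \ref{exist}]
\emph{Step 1: the velocity as a function of the state.} By a state we mean a
triple $Y=(\log Z,\zeta,\bU)$ of functions on $\Omega$ with $|\log Z|\le\log n+nT$,
$\zeta\in J$ and $\bU\in L^6$. Condition \eqref{app2} says that $\bu$ minimizes the
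strictly convex coercive functional
\[
\frac12a(\bv,\bv)-\int_\Omega Z^\gamma\dv\bv+\frac\kappa2\int_\Omega\vr|\bv-\bU|^2
\]
over the closed convex set $K$. So it has a unique solution $\bu=\Phi(Y)$. Taking
$\bv=\bm0$ in \eqref{app2} gives
\begin{equation}\label{Phibound}
\|\Phi(Y)\|_{W^{1,2}}\le C(1+\|\bU\|_2).
\end{equation}
Let $\tilde Y$ be a second state, $\tilde\bu=\Phi(\tilde Y)$ and $\bm e=\bu-\tilde\bu$.
Test each of the two inequalities with the other solution and add:
\[
a(\bm e,\bm e)\le\int_\Omega(Z^\gamma-\tilde Z^\gamma)\dv\bm e
+\kappa\int_\Omega\big(\vr(\bU-\tilde\bU)+(\vr-\tilde\vr)(\tilde\bU-\tilde\bu)\big)\cdot\bm e .
\]
Use H\"older's inequality with exponents $2,3,6$ in the last term. Then
\begin{equation}\label{Philip}
\|\Phi(Y)-\Phi(\tilde Y)\|_{W^{1,2}}\le C(1+\|\tilde\bU\|_6)\|Y-\tilde Y\|_2 .
\end{equation}
Problem \eqref{app} now reads $\D_{\Phi(Y)}Y=F(Y)$, $Y(0)=Y_0$, with
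\[
F(Y)=\big(-\dv\Phi(Y),\ 0,\ \kappa(\Phi(Y)-\bU)\big).
\]
On a set of states that is bounded in $L^6$, the map $F$ is bounded in $L^6$ and
Lipschitz in $L^2$.

\emph{Step 2: a delayed problem.} For $h>0$ put $Y^h(t)=Y_0$ when $t\le0$, and solve
\[
\D_{\bu^h}Y^h=G^h,\qquad \bu^h(t)=\Phi(Y^h(t-h)),\qquad G^h(t)=F(Y^h(t-h))
\]
successively on $[0,h],[h,2h],\dots$ On each interval this is a linear problem
covered by Lemma \ref{lin}. The estimate with $q=\infty$ gives
$|\log Z^h(t)|\le\log n+nt$. Applied to $\zeta^h$ minus the midpoint of $J$, it gives
$\zeta^h\in J$. Thus $Y^h(t)$ remains a state. The estimate with $q=6$ and
\eqref{Phibound} give
\[
\|\bU^h(t)\|_6\le C+C\int_0^t\|\bU^h(\tau-h)\|_6\,d\tau .
\]
By Gronwall's lemma, $Y^h$ and $G^h$ are bounded in $L^\infty L^6$, and $\bu^h$ is
bounded in $L^\infty W^{1,2}_0$, uniformly in $h$.

\emph{Step 3: removing the delay.} Along a sequence $h\to0$ we have $\bu^h\wto\bu$ in
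$L^2W^{1,2}_0$ and $Y^h\dv\bu^h+G^h\wto f$ weakly-$*$ in $L^\infty L^6$. By
Lemma \ref{prod}(ii) we may assume $Y^h(t)\wto Y(t)$ for every $t$. Each $Y(t)$ is a
state, $|\dv\bu|\le n$, and $\D_{\bu}Y=f-Y\dv\bu$. The chain rule with $B(y)=|y|^2$
and the test function $1$ give
\begin{align*}
\|Y^h(t)\|_2^2&=\|Y_0\|_2^2+\int_0^t\!\!\int_\Omega\big(|Y^h|^2\dv\bu^h+2Y^h\cdot G^h\big),\\
\|Y(t)\|_2^2&=\|Y_0\|_2^2+\int_0^t\!\!\int_\Omega\big(2Y\cdot f-|Y|^2\dv\bu\big).
\end{align*}
In the second line we may replace $f$ by $Y^h\dv\bu^h+G^h$ and $\dv\bu$ by $\dv\bu^h$,
at a cost $o(1)$. Subtracting, and using the weak convergence of $Y^h$, we get
\[
\|Y^h(t)-Y(t)\|_2^2=\int_0^t\!\!\int_\Omega\Big(|Y^h-Y|^2\dv\bu^h
+2(Y^h-Y)\cdot\big(G^h-F(Y)\big)\Big)+o(1).
\]
Here $|\dv\bu^h|\le n$. Put $Y=Y_0$ for negative times. Since $F$ is Lipschitz,
\[
\|G^h(\tau)-F(Y(\tau))\|_2\le C\|(Y^h-Y)(\tau-h)\|_2+C\|Y(\tau-h)-Y(\tau)\|_2,
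\]
and the last term tends to zero in $L^2(0,T)$. By Fatou's lemma, the bounded
function $e(t)=\limsup_{h\to0}\|Y^h(t)-Y(t)\|_2^2$ satisfies $e(t)\le C\int_0^te$.
Hence $e=0$, and $Y^h(\cdot-h)\to Y$ in $L^2(Q)$. By \eqref{Philip}, $\bu=\Phi(Y)$ and
$f=Y\dv\bu+F(Y)$, as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{props}]
The chain rule applied to \eqref{app1} gives (i) and
\begin{gather}
\partial_t\mm+\dv(\mm\otimes\bu)=\kappa\vr(\bu-\bU),\label{meq}\\
\partial_t\mathcal E+\dv(\mathcal E\bu)=\kappa\vr\bU\cdot(\bu-\bU)-Z^\gamma\dv\bu,
\qquad \mathcal E=\frac12\vr|\bU|^2+\frac{Z^\gamma}{\gamma-1}.\notag
\end{gather}
Put $\Gamma=-R(\bu)$. Taking $\bv=\bm0$ in \eqref{app2} shows $\Gamma\ge0$. Integrating
the equation for $\mathcal E$ and using \eqref{res}, we find
\[
\int_\Omega\mathcal E(t)
+\int_0^t\Big(a(\bu,\bu)+\kappa\int_\Omega\vr|\bu-\bU|^2+\Gamma\Big)=E_{0,n}.
\]
This proves (ii), and also $\int_0^T\Gamma\le E_{0,n}$.

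By \eqref{app2}, $R(\bv)\ge-\Gamma$ for all $\bv\in K$. Since $K=-K$, scaling gives
\[
|R(\bv)|\le\frac\Gamma n\|\dv\bv\|_\infty
\qquad\text{for all }\bv\in W^{1,2}_0(\Omega,\R^3)\text{ with bounded divergence}.
\]
The functions $\mm$, $\mm\otimes\bu$ and $\vr(\bu-\bU)$ lie in $L^\infty L^2$. By density,
\eqref{meq} may therefore be tested with any $\bpsi\in W^{1,2}(Q,\R^3)$. For $\bpsi$ as
in (iii), the expression inside the absolute value in \eqref{appmom} is then
$\int_0^tR(\bpsi)$, and (iii) follows.
\end{proof}

\section{Passing to the limit}\label{s:lim}

We now attach the index $n$ to the approximate solutions. Constants are
independent of $n$, and we pass to subsequences without relabelling. Put
$r=2\gamma/(\gamma+1)$, so that $r>\frac65$. By \eqref{energy} and $\zeta_n\in J$,
\begin{equation}\label{bounds}
\sup_t\big(\|Z_n\|_\gamma+\|\vr_n\|_\gamma+\|\mm_n\|_r\big)+\|\bu_n\|_{L^2W^{1,2}}\le C.
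\end{equation}
Since $\vr_n\le Cne^{nT}=C\kappa/n$, the friction term in \eqref{energy} gives
\begin{equation}\label{slip}
\|\mm_n-\vr_n\bu_n\|_{L^2(Q)}^2\le C/n .
\end{equation}
For $k\in\mathbb N$ and $z\ge0$ we use the truncations
\[
T_k(z)=\frac{kz}{k+z},\qquad g_k(z)=T_k(z)-zT_k'(z)=\frac{kz^2}{(k+z)^2}.
\]
Both are nondecreasing and $1$-Lipschitz, and $0\le g_k\le T_k\le\min\{z,k\}$. As
$k\to\infty$, $T_k(z)\uparrow z$ and $g_k(z)\to0$. If $g=T_k^\alpha$ with $0<\alpha\le1$,
then $0\le zg'\le g$. For such $g$, the right-hand side of \eqref{ren} is at most
$g(Z_n)|\dv\bu_n|$ in absolute value.

\subsection{Pressure estimate}

\begin{lm}\label{press}
Let $\gamma_0=\min\{\gamma,\frac95\}$ and $\theta=\frac23\gamma_0-1\in(0,\frac15]$. Then
$\int_QZ_n^\gamma\,T_n(Z_n)^\theta\le C$.
\end{lm}

\begin{proof}
Put $q=\gamma_0/\theta\ge9$ and $\frac1\sigma=\frac16+\frac1q$. Then
$\frac1{\sigma'}=\frac16+\frac1{\gamma_0}>\frac12$, so $\mm_n$ is bounded in
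$L^2L^{\sigma'}$ by \eqref{bounds} and \eqref{slip}.

Let $b_n=T_n(Z_n)^\theta$ and $\bpsi_n=\cB b_n$. Since $\sup_t\|b_n\|_q\le C$, the
fields $\bpsi_n(t)$ are bounded in $W^{1,q}_0\subset L^\infty$. Thus $b_n\bu_n$ and
$(\bu_n\cdot\nabla)\bpsi_n$ are bounded in $L^2L^\sigma$. By \eqref{ren},
\[
\partial_t\bpsi_n=\cB f_n-\cB\dv(b_n\bu_n),\qquad |f_n|\le b_n|\dv\bu_n|,
\]
where $\dv(b_n\bu_n)$ is the functional $\varphi\mapsto-\int_\Omega b_n\bu_n\cdot\nabla\varphi$
on $W^{1,\sigma'}(\Omega)$. Both terms are bounded in $L^2L^\sigma$. For the second this
is Lemma \ref{bog}. For the first, $f_n$ is bounded in $L^2L^{2q/(q+2)}$ and
$W^{1,2q/(q+2)}\subset L^\sigma$.

Use $\bpsi_n$ in \eqref{appmom} with $t=T$. The error is at most $Cn^{\theta-1}$,
because $|\dv\bpsi_n|\le n^\theta$. The inertial, viscous and endpoint terms are
bounded by the estimates above. So $\int_QZ_n^\gamma\dv\bpsi_n\le C$. The mean value
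of $b_n$ contributes a bounded amount by \eqref{bounds}, which proves the lemma.
\end{proof}

For $n\ge k$ we have $T_n(Z_n)\ge k/2$ on $\{Z_n>k\}$, so
$\int_{\{Z_n>k\}}Z_n^\gamma\le Ck^{-\theta}$. Hence $Z_n^\gamma$ is equi-integrable on $Q$.

\subsection{Weak limits}\label{s:weak}

We may assume $\bu_n\wto\bu$ in $L^2W^{1,2}_0$ and $Z_n^\gamma\wto\overline p$ in $L^1(Q)$.
By Lemma \ref{prod}(ii), $\vr_n(t)$, $Z_n(t)$ and $\zeta_n(t)$ converge weakly for every
$t$ to $\vr(t)$, $Z(t)$ and $\zeta(t)$. The limits $\vr,Z\in C_wL^\gamma$ solve
\eqref{cont} and \eqref{Zeq} with initial values $\vr_0$ and $Z_0$. The limit
$\zeta\in C_wL^\infty$ has values in $J$, and $\zeta(0)=\zeta_0$.

Let $\bpsi\in C_c^\infty(\Omega,\R^3)$. By \eqref{appmom} and \eqref{bounds}, the functions
$t\mapsto\int_\Omega\mm_n\cdot\bpsi$ differ from an equicontinuous family by $O(1/n)$,
uniformly in $t$. So we may assume that $\mm_n(t)\wto\mm(t)$ in $L^r$ for every $t$,
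with $\mm\in C_wL^r$ and $\mm(0)=\vr_0\bu_0$. Lemma \ref{prod}(i) and \eqref{slip} give
\[
\mm=\vr\bu\ \text{ a.e.\ in }Q,\qquad
\mm_n\otimes\bu_n\wto\vr\bu\otimes\bu\ \text{ in }L^1(Q).
\]
Thus \eqref{appmom} yields part (ii) of Definition \ref{flow} with $p=\overline p$.
The left-hand side of \eqref{energy}, without the friction term, is convex and
weakly lower semicontinuous in $(\vr,\mm,Z,\bu)$. This yields part (iii) with
$p=Z^\gamma$. It remains to show that $\overline p=Z^\gamma$ and to identify the
equation for $\zeta$.

\subsection{Effective viscous flux}

\begin{lm}\label{flux}
Let $b_n\wto b$ weakly-$*$ in $L^\infty(Q)$, and let $\partial_tb_n+\dv(b_n\bu_n)=f_n$ with
$f_n$ bounded in $L^2(Q)$. Then
\[
\int_Q\phi\,(Z_n^\gamma-\nu\dv\bu_n)(b_n-b)\to0
\qquad\text{for all }\phi\in C_c^\infty(Q).
\]
\end{lm}

\begin{proof}
It suffices to find such a subsequence in every subsequence. So assume
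$f_n\wto f$ in $L^2(Q)$, and put $\beta_n=b_n-b$. By Lemma \ref{prod}(ii),
$\beta_n(t)\wto0$ for every $t$, and
\[
\partial_t\beta_n=f_n-f-\dv\big(b(\bu_n-\bu)\big)-\dv(\beta_n\bu_n)
\qquad\text{in }(0,T)\times\R^3 .
\]
The field $\bA_n=\nabla\Delta^{-1}\beta_n$ is bounded in $L^\infty W^{1,q}$ for all
$q<\infty$. By compact embedding, $\|\bA_n(t)\|_\infty\to0$ for every $t$. By dominated
convergence, $\bA_n\to\bm0$ in $L^2L^\infty$. Moreover,
\[
\partial_t\bA_n=\nabla\Delta^{-1}(f_n-f)-\cR[b(\bu_n-\bu)]-\cR[\beta_n\bu_n]\in L^2(Q).
\]
Use $\bpsi=\phi\bA_n$ in \eqref{appmom}, with $a$ written as in \eqref{form}. Here
$\curl\bpsi=\nabla\phi\times\bA_n$, and $\dv\bpsi=\phi\beta_n+\nabla\phi\cdot\bA_n$ is
uniformly bounded. Every term containing a derivative of $\phi$ tends to zero,
since $\mm_n$, $\mm_n\otimes\bu_n$, $Z_n^\gamma$ and $\nabla\bu_n$ are bounded in $L^2L^1$.
Put $\bM_n=\phi\mm_n$. Using the symmetry of $\cR$ and of the matrix $\nabla\bA_n$, we
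obtain
\begin{align*}
&-\int_Q\phi\,(Z_n^\gamma-\nu\dv\bu_n)\beta_n+o(1)
=\int_Q\bM_n\cdot\big(\partial_t\bA_n+(\bu_n\cdot\nabla)\bA_n\big)\\
&\qquad=\int_Q\mm_n\cdot\phi\nabla\Delta^{-1}(f_n-f)
-\int_Qb\,\cR[\bM_n]\cdot(\bu_n-\bu)+\int_Q\bm C_n\cdot\bu_n,
\end{align*}
where $\bm C_n=(\bM_n\cdot\nabla)\bA_n-\beta_n\cR[\bM_n]$.

The first two integrals on the last line tend to zero by Lemma \ref{prod}(i).
Indeed, $\mm_n$ and $b\,\cR[\bM_n]$ converge weakly in $L^r$ at each time, and the
other factors tend weakly to zero in $L^2W^{1,2}_0$.

For the third, split $\bM_n$ into the curl-free field $\bm V=\cR[\bM_n]$ and the
divergence-free field $\bm W=\bM_n-\bm V$. Since $\curl\bA_n=\bm0$ and
$\dv\bA_n=\beta_n$, we have the div--curl identity
\[
C_n^j=\partial_i\big(A_n^jW^i-A_n^iV^j\big)+\partial_j(\bA_n\cdot\bm V),
\]
with summation over $i$. The fields $\bm V(t)$ and $\bm W(t)$ are bounded in $L^r$, and
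$\bA_n(t)\to\bm0$ uniformly. So $\bm C_n(t)\to\bm0$ in distributions for each $t$. By its
definition, $\bm C_n$ is bounded in $L^\infty L^{\tilde r}$ for any
$\tilde r\in(\frac65,r)$. Hence Lemma \ref{prod}(i) applies to the third integral too.
\end{proof}

\subsection{Strong convergence of $Z_n$}

Let $\pi_{t,x}$ be a Young measure of $(Z_n,\dv\bu_n)$, with variables $(z,d)$. Then
\[
\av z=Z,\qquad\av{z^\gamma}=\overline p,\qquad\av d=\dv\bu,\qquad\av{d^2}\in L^1(Q).
\]
We write $\cov$ and $\var$ for covariance and variance with respect to $\pi_{t,x}$.
If $\pi'$ is the marginal of $\pi_{t,x}$ in $z$, then
\begin{equation}\label{double}
\cov(g(z),\tilde g(z))=\frac12\iint\big(g(z)-g(y)\big)\big(\tilde g(z)-\tilde g(y)\big)
\,d\pi'(z)\,d\pi'(y).
\end{equation}
Put $w=\av{\sqrt z}$. Then $Z-w^2=\var\sqrt z\ge0$, and our aim is to show $w^2=Z$.

\begin{lm}\label{variance}
We have $\cov(\sqrt z,d)\ge0$ a.e.\ in $Q$, and $\av{|z-w^2|^2}\in L^1(Q)$.
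\end{lm}

\begin{proof}
For $g=T_k$ or $g=\sqrt{T_k}$, Lemma \ref{flux} applies to $b_n=g(Z_n)$. As $Z_n^\gamma$
is equi-integrable, it gives
\begin{equation}\label{covid}
\nu\cov(g(z),d)=\cov(g(z),z^\gamma)\qquad\text{a.e.\ in }Q.
\end{equation}
The right-hand side is nonnegative by \eqref{double}. Taking $g=\sqrt{T_k}$ and
$k\to\infty$ proves the first claim.

Since $|z^\gamma-y^\gamma|\ge|z-y|^\gamma$ and $T_k$ is nondecreasing and $1$-Lipschitz,
\[
(T_k(z)-T_k(y))(z^\gamma-y^\gamma)\ge|T_k(z)-T_k(y)|^{\gamma+1}\ge|T_k(z)-T_k(y)|^2-1 .
\]
By \eqref{double}, \eqref{covid} and Young's inequality,
\[
\var T_k(z)\le\tfrac12+\nu\cov(T_k(z),d)
\le\tfrac12+\tfrac12\var T_k(z)+\tfrac12\nu^2\av{d^2}.
\]
Fatou's lemma gives $\var z\le1+\nu^2\av{d^2}$. Finally,
$|\sqrt z-\sqrt y|^2\le|z-y|$ and \eqref{double} give $\var\sqrt z\le(\var z)^{1/2}$.
Therefore
\[
\av{|z-w^2|^2}=\var z+(\var\sqrt z)^2\le2\var z\in L^1(Q).\qedhere
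\]
\end{proof}

Take $g(z)=\sqrt z$ in \eqref{ren}. Its right-hand side $\frac12\sqrt{Z_n}\dv\bu_n$ is
bounded in $L^2L^r$. By Lemma \ref{prod}(ii), $w\in C_wL^{2\gamma}$, $w(0)=\sqrt{Z_0}$ and
\begin{equation}\label{weq}
\D_{\bu}w=-\tfrac12w\dv\bu+\tfrac12\cov(\sqrt z,d).
\end{equation}
Apply the chain rule with $B(y)=T_k(y^2)$, whose derivative is bounded, and is
nonnegative for $y\ge0$. The covariance is nonnegative, so the test function $1$
gives
\[
\int_\Omega T_k(w^2)(t)\ge\int_\Omega T_k(Z_0)+\int_0^t\!\!\int_\Omega g_k(w^2)\dv\bu .
\]
On the other hand, \eqref{ren} with $g=T_k$ gives
\[
\int_\Omega T_k(Z_n)(t)=\int_\Omega T_k(Z_{0,n})+\int_0^t\!\!\int_\Omega g_k(Z_n)\dv\bu_n .
\]
Subtract, integrate over $t\in(0,T)$ and let $n\to\infty$. Since $\dv\bu=\av d$, we get
\[
\int_Q\big(\av{T_k(z)}-T_k(w^2)\big)\le T\int_Q\big\langle|g_k(z)-g_k(w^2)|\,|d|\big\rangle .
\]
As $k\to\infty$, the function $|g_k(z)-g_k(w^2)|\,|d|$ tends to zero pointwise. It is
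bounded by $|z-w^2|\,|d|$, which is integrable for $d\pi_{t,x}\,dx\,dt$ by
Lemma \ref{variance}. Hence
\[
\int_Q\var\sqrt z=\int_Q(Z-w^2)\le0 .
\]
So $\pi'$ is a Dirac mass a.e., and $Z_n\to Z$ in measure. By equi-integrability,
Lemma \ref{press} with Fatou's lemma, and \eqref{weq}, we conclude that
\begin{equation}\label{concl}
Z_n^\gamma\to Z^\gamma\ \text{in }L^1(Q),\qquad Z\in L^{\gamma+\theta}(Q),\qquad
w=\sqrt Z,\qquad \D_{\bu}w=-\tfrac12w\dv\bu .
\end{equation}
In particular, $(\vr,\bu)$ is a finite energy flow with pressure $Z^\gamma$.

\section{The three formulations}\label{s:end}

\subsection{The case $\gamma>\frac32$: proof of Theorems \ref{thm2} and \ref{thm3}}

Since $\vr_n=\zeta_nZ_n$ and $Z_n$ converges strongly, $\vr=\zeta Z$. Thus
$p=(\vr/\zeta)^\gamma$ and $c_\star\vr\le Z\le c^\star\vr$.

We have $\partial_t\zeta_n+\dv(\zeta_n\bu_n)=\zeta_n\dv\bu_n$, so Lemma \ref{flux} applies to
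$b_n=\zeta_n$. By \eqref{concl}, $\int_Q\phi Z_n^\gamma(\zeta_n-\zeta)\to0$. Hence
$\zeta_n\dv\bu_n\wto\zeta\dv\bu$ in $L^2(Q)$, and Lemma \ref{prod}(ii) gives
$\D_{\bu}\zeta=0$. The pair $(w,\zeta)\in C_wL^2$ therefore satisfies
\begin{equation}\label{pair}
\D_{\bu}(w,\zeta)=\big(-\tfrac12w\dv\bu,\ 0\big),\qquad
(w,\zeta)(0)=(\sqrt{Z_0},\zeta_0).
\end{equation}
The remaining assertions follow by applying the chain rule to \eqref{pair}.

For $b$ as in Definition \ref{flow}, the functions $b(w^2)$ and $b(\zeta w^2)$ have
bounded gradients on $\R\times J$. So $Z$ and $\vr$ are renormalized. The choice
$B=H(\zeta)$ gives $\D_{\bu}H(\zeta)=0$ for $H\in C^1$, and then for $H\in C(J)$ by
uniform approximation. This proves Theorem \ref{thm3}. For Theorem \ref{thm2},
run the construction with $\zeta_0=\vr_0/Z_0$ on $\{\vr_0>0\}$ and $\zeta_0=1/c_\star$
elsewhere. \qed

\subsection{The case $\gamma\ge\frac95$: proof of Theorem \ref{thm1}}

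Now $\theta=\frac15$, so $Z\in L^2(Q)$ by \eqref{concl}. For $H\in C^1(\R)$, the chain rule
for \eqref{pair} with $B=T_k(w^2)H(\zeta)$ gives
\[
\partial_t\big(T_k(Z)H(\zeta)\big)+\dv\big(T_k(Z)H(\zeta)\bu\big)=g_k(Z)H(\zeta)\dv\bu .
\]
The right-hand side is bounded by $CZ|\dv\bu|\in L^1(Q)$ and tends to zero a.e.\ as
$k\to\infty$. Hence $ZH(\zeta)\in C_wL^\gamma$ and
\begin{equation}\label{last}
\partial_t\big(ZH(\zeta)\big)+\dv\big(ZH(\zeta)\bu\big)=0,\qquad
\big(ZH(\zeta)\big)(0)=Z_0H(\zeta_0).
\end{equation}
By uniform approximation, this holds for all $H\in C(J)$.

The values of $s_0$ on $\{\vr_0=0\}$ do not enter Theorem \ref{thm1}, so we may assume
that the bounds on $\cT(s_0)$ hold on all of $\Omega$. Let
$I=[\operatorname{ess\,inf}s_0,\operatorname{ess\,sup}s_0]$. If $0\in I$, define $\cT(0)$
as the limit $\cT(0+)$, which these bounds make finite and positive. Then
$\cT^{-1/\gamma}$ is a homeomorphism of $I$ onto a compact interval
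$J\subset(0,\infty)$. Let $\Sigma:J\to I$ be its inverse.

Run the construction with this $J$ and $\zeta_0=\cT(s_0)^{-1/\gamma}$, and put
$s=\Sigma(\zeta)$. Then $s$ is bounded and $\vr^\gamma\cT(s)=Z^\gamma$. Equation
\eqref{last} with $H(\zeta)=\zeta\,\Sigma(\zeta)$ is \eqref{ent} with initial value
$\vr_0s_0$. \qed

\end{document}
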